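\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathscr P}
\newcommand{\D}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A direct construction of diffusions with Gibbs invariant measure on the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
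We give a short proof of the main theorem of Ren, R\"ockner, Wang and Wittmann on stochastic intrinsic gradient flows. It states that the gradient form of a Gibbs measure $Z_F^{-1}\mathrm e^{-W_F}\Lambda$ on the Wasserstein space $\PP_p$, $p\in[1,2]$, is closable and that its closure is a quasi-regular, strongly local Dirichlet form. Closability is checked on lines in the space of transport maps and needs only a local bound on the energy $W_F$. Quasi-regularity follows, for an arbitrary reference measure, from one pointwise inequality $\Gamma(v,v)\le 4cv$ for functions $v$ measuring the tail of the $p$-th moment. The argument covers merely measurable energy densities $F$. For $p=1$ we omit Fr\'echet differentiability from the definition of the test functions, and show that the statement is false if it is kept.
\end{abstract}

\section{Introduction}

\subsection{Gibbs measures on the Wasserstein space}

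Since \cite{JKO98} and \cite{Otto}, the Fokker--Planck and porous medium equations have been understood as gradient flows on a space of probability measures. Their energies have the form
\begin{equation}\label{eq:W}
W_F(\mu):=\int_{\R^d}F(x,\rho_\mu(x))\,\dd x,\qquad \mu=\rho_\mu\,\dd x.
\end{equation}
We put $W_F(\mu):=\infty$ if $\mu$ has no density or if the integrand is not in $L^1(\dd x)$. A stochastic version of such a flow should be a diffusion which is reversible for
\begin{equation}\label{eq:Gibbs}
\Lambda_F:=Z_F^{-1}\mathrm e^{-W_F}\Lambda,\qquad Z_F:=\int \mathrm e^{-W_F}\dd\Lambda,
\end{equation}
where $\Lambda$ is the equilibrium of the noise. The measure-valued diffusions of \cite{vRS09} and \cite{D22} cannot serve as this noise, because their equilibria charge only singular measures.

Ren, R\"ockner, Wang and Wittmann \cite{RRWW}, building on \cite{RW22,RWW24}, take for $\Lambda$ the law of $\lambda\circ\phi^{-1}$, where $\lambda$ is absolutely continuous and $\phi$ is a random diffeomorphism of $\R^d$. Their main theorem \cite[Thm.~3.5]{RRWW} obtains the diffusion from the form
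\begin{equation}\label{eq:EF}
\EE^F(u,v):=\int\Gamma(u,v)\,\dd\Lambda_F,
\end{equation}
whose square-field operator is
\begin{equation}\label{eq:Gamma}
\Gamma(u,v)(\mu):=\int_{\R^d}\gamma(x,\mu)\la Du(x,\mu),Dv(x,\mu)\ra\,\mu(\dd x).
\end{equation}
Here $D$ is the intrinsic derivative and $\gamma$ is a measurable weight with $c^{-1}\le\gamma\le c$ for a constant $c$. The present article gives a direct proof of that theorem.

\subsection{From image forms to a direct argument}

The proof in \cite{RRWW} has three stages. First, the energy is shown to depend continuously on $\phi$, so that admissible directions remain admissible after weighting. Second, a closed form on $L^p(\R^d\to\R^d,\lambda)$ is built as a sum of directional forms \cite{AR90} and carried to the Wasserstein space by the chain rule of \cite{BRW21}. Third, quasi-regularity is imported from \cite[Thm.~2.1]{RWW24}. That criterion holds for Wasserstein spaces over Banach spaces. It adapts the method of \cite{RS92,RS95}, and its proof passes through several approximation lemmas and two separate nests. The recent article \cite{GW26} relies on the same chain rule and the same criterion.

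None of these intermediate results is used below. The maps $\phi$ are invertible, so the derivative along a line $s\mapsto\phi+se$ can be read off from the definition of $D$. Closability on such a line is unaffected by a weight which is locally bounded from below, so continuity of the energy plays no role. Finally, the functions
\[
v_n(\mu)=\tanh\int_{\R^d}\big((|x|^{p/2}-n)^+\big)^2\mu(\dd x)
\]
have energy at most $4c$ times their mean. Hence they tend to zero in the form norm, and the sum of a subsequence has finite energy and compact sublevel sets.

Several ingredients are borrowed, although we prove them where they occur. Lifting to transport maps is the idea of \cite{RW22}. The argument on lines is the classical one behind Hamza's condition, see \cite{AR90} and \cite[Chap.~II]{MR92}. The change of variables in Lemma~\ref{lem:bound} is the domination step of \cite{RRWW}. Bounded functions of truncated moments are also used for tightness in \cite{RWW24}. The vanishing of a closed gradient on level sets (cf.\ \cite[Chap.~I]{BH91}) and the use of sublevel sets as a nest are standard. Our contribution is the pointwise inequality \eqref{eq:key} and the reduction of the whole proof to these few steps.

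\subsection{Outline and main results}

\begin{itemize}
\item For any reference probability on $\PP_p$, $p\in[1,2]$, closability of $D$ already gives a conservative, strongly local, quasi-regular Dirichlet form (Proposition~\ref{prp:general}).
\item Under the hypotheses of \cite{RRWW}, $D$ is closable for $\Lambda_F$. This yields their theorem (Theorem~\ref{thm:main}).
\end{itemize}
Sections~\ref{sec:general} and~\ref{sec:energy} contain the complete proof. Section~\ref{sec:hyp}, which the proof does not use, concerns two points in the hypotheses. They allow discontinuous energies, to which the continuity argument of \cite{RRWW} does not apply. Moreover, for $p=1$ the definition of the test functions in \cite{RRWW} has to be amended for the theorem to be true. For $p\in(1,2]$ we use that definition unchanged.

\section{Gradient forms on Wasserstein spaces}\label{sec:general}

\subsection{Preliminaries}

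Fix $d\in\N$ and $p\in[1,2]$, and write $\mu(f):=\int f\dd\mu$. Let $\PP_p$ be the Polish space of probability measures on $\R^d$ with finite $p$-th moment, under the $p$-Wasserstein distance. A closed set $K\subset\PP_p$ is compact if
\begin{equation}\label{eq:compact}
\lim_{R\to\infty}\sup_{\mu\in K}\int_{\{|x|\ge R\}}|x|^p\mu(\dd x)=0.
\end{equation}
This is \cite[Prop.~7.1.5]{AGS05}, since \eqref{eq:compact} implies tightness.

Let $m$ be a Borel probability measure on $\PP_p$ and $(\EE,\D(\EE))$ a densely defined, closed, non-negative symmetric form in $L^2(m)$. Put $\EE_1(u,u):=\EE(u,u)+m(u^2)$ and $\supp[v]:=\supp[|v|m]$. The form is
\begin{itemize}
\item a \emph{Dirichlet form} if $u\in\D(\EE)$ implies $u^+\wedge1\in\D(\EE)$ and $\EE(u^+\wedge1,u^+\wedge1)\le\EE(u,u)$;
\item \emph{conservative} if $\one\in\D(\EE)$ and $\EE(\one,\one)=0$;
\item \emph{strongly local} if $\EE(u,v)=0$ whenever $u$ is a.e.\ constant on $\supp[v]$.
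\end{itemize}
A \emph{nest} is an increasing sequence of closed sets $K_k$ such that the elements of $\D(\EE)$ which vanish a.e.\ outside some $K_k$ are $\EE_1$-dense. By \cite[Def.~IV.3.1]{MR92}, a Dirichlet form is \emph{quasi-regular} as soon as it has a nest of compact sets and the continuous functions in $\D(\EE)$ are $\EE_1$-dense and include a countable family separating points.

We use two textbook facts about forms.
\begin{itemize}
\item[(F1)] If $u_k\in\D(\EE)$, $u_k\to u$ in $L^2(m)$ and $\EE(u_k,u_k)\le C$ for all $k$, then $u\in\D(\EE)$ and $\EE(u,u)\le C$ \cite[Lem.~I.2.12]{MR92}.
\item[(F2)] A conservative, strongly local, quasi-regular Dirichlet form is associated with a non-terminating diffusion, that is, an $m$-tight special standard process with infinite lifetime and continuous paths \cite[Thms.~IV.3.5 \& V.1.11]{MR92}. As usual, the points of an exceptional set are made traps, so that this holds for every starting point.
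\end{itemize}

\begin{defn}\label{def:C1}
A bounded continuous function $u:\PP_p\to\R$ belongs to $C_b^1(\PP_p)$ if there is a bounded continuous map $Du:\R^d\times\PP_p\to\R^d$ such that
\begin{equation}\label{eq:D}
\frac{\dd}{\dd s}\Big|_{s=0}u\big(\mu\circ(\id+s\varphi)^{-1}\big)=\mu\big(\la Du(\cdot,\mu),\varphi\ra\big)
\end{equation}
for all $\mu\in\PP_p$ and $\varphi\in L^p(\R^d\to\R^d,\mu)$. If $p>1$ we also require, for each $\mu$, that
\begin{equation}\label{eq:Frechet}
u\big(\mu\circ(\id+\varphi)^{-1}\big)-u(\mu)-\mu\big(\la Du(\cdot,\mu),\varphi\ra\big)=o\big(\|\varphi\|_{L^p(\mu)}\big).
\end{equation}
\end{defn}

In \cite{RRWW}, \eqref{eq:Frechet} is imposed for $p=1$ as well; see Proposition~\ref{prp:p1}. The space $C_b^1(\PP_p)$ has the following two properties, and our proof applies verbatim to every linear subspace which shares them.
\begin{itemize}
\item[(P1)] If it contains $u$, then it contains $\theta(u)$ for every $\theta\in C^1(\R)$, and $D\theta(u)=\theta'(u)Du$.
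\item[(P2)] For $h\in C_b^2(\R^d)$ it contains $\mu\mapsto\mu(h)$, with derivative $\nabla h$.
\end{itemize}
Property (P1) is the ordinary chain rule. For (P2), dominated convergence gives \eqref{eq:D}, and \eqref{eq:Frechet} follows for $p>1$ from
\[
|h(x+y)-h(x)-\la\nabla h(x),y\ra|\le C\min\{|y|,|y|^2\}\le C|y|^p.
\]

By (P1) and polarization, $C_b^1(\PP_p)$ is an algebra containing the constants. By (P2) it contains the functions $\mu\mapsto\mu(\cos\la q,\cdot\ra)$ and $\mu\mapsto\mu(\sin\la q,\cdot\ra)$, $q\in\mathbb Q^d$. This countable family separates the points of the Polish space $\PP_p$ and therefore generates its Borel $\sigma$-algebra. By the monotone class theorem, $C_b^1(\PP_p)$ is dense in $L^2(m)$.

\subsection{From closability to a diffusion}

With $\gamma$ and $\Gamma$ as in \eqref{eq:Gamma}, define
\[
\HH_m:=L^2\big(\R^d\times\PP_p\to\R^d,\ \gamma(x,\mu)\mu(\dd x)m(\dd\mu)\big)
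\]
and $\EE(u,v):=m(\Gamma(u,v))=\la Du,Dv\ra_{\HH_m}$ for $u,v\in C_b^1(\PP_p)$. Closability of $D$ means that, for $u_n\in C_b^1(\PP_p)$,
\begin{equation}\label{eq:closable}
u_n\to0\text{ in }L^2(m)\quad\text{and}\quad Du_n\to Y\text{ in }\HH_m\qquad\Longrightarrow\qquad Y=0.
\end{equation}
In this case $D$ respects $m$-classes, as constant sequences show. We denote its closure by $(D,\D(\EE))$. The minimal closed extension of $\EE$ is then given by $\la Du,Dv\ra_{\HH_m}$ on $\D(\EE)$.

\begin{prp}\label{prp:general}
If \eqref{eq:closable} holds, then $(\EE,\D(\EE))$ is a conservative, strongly local, quasi-regular Dirichlet form.
\end{prp}

\begin{proof}
The form is densely defined, and it is conservative because $D\one=0$.

(1) \emph{Markov property and strong locality.} Let $u\in\D(\EE)$, and take $u_n\in C_b^1(\PP_p)$ converging to $u$ in $\EE_1$ and a.e. If $\theta\in C^1(\R)$ has bounded derivative, then $\theta(u_n)\to\theta(u)$ in $L^2(m)$ and $\theta'(u_n)Du_n\to\theta'(u)Du$ in $\HH_m$. Thus $\theta(u)\in\D(\EE)$ and $D\theta(u)=\theta'(u)Du$.

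Given a closed interval $J$, apply this to $\theta_k(t):=\int_0^t(1-k\,\mathrm{dist}(s,J))^+\dd s$. These functions converge uniformly to $\theta_J(t):=\int_0^t\one_J(s)\dd s$, and $\theta_k'\to\one_J$ boundedly and pointwise. Since $D$ is closed,
\begin{equation}\label{eq:J}
\theta_J(u)\in\D(\EE),\qquad D\theta_J(u)=\one_J(u)Du.
\end{equation}
For $J=[0,1]$ we have $\theta_J(u)=u^+\wedge1$, so $\EE$ is a Dirichlet form. For $J=\{a\}$ we have $\theta_J=0$, so $Du=0$ a.e.\ on $\{u=a\}$. If $u$ is a.e.\ constant on $\supp[v]$, it follows that $Du$ vanishes a.e.\ on this set and $Dv$ vanishes a.e.\ off it. Hence $\EE(u,v)=0$.

(2) \emph{Tails have small energy.} Let $g\in C_b^2(\R^d)$ with $|\nabla g|\le1$, and put $v(\mu):=\tanh\mu(g^2)$. By (P1) and (P2), $v\in C_b^1(\PP_p)$ and $Dv(\cdot,\mu)=2\tanh'(t)\,g\nabla g$, where $t=\mu(g^2)$. We have $0\le\tanh'\le1$, and $t\tanh'(t)\le\tanh t$ by concavity. Therefore
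\begin{equation}\label{eq:key}
\Gamma(v,v)(\mu)\le4c\,t\tanh'(t)^2\le4c\,v(\mu).
\end{equation}
For $n\in\N$ define
\[
g_n(x):=(|x|^{p/2}-n)^+,\qquad v_n(\mu):=\tanh\mu(g_n^2).
\]
Choose $\chi_k\in C_c^\infty((0,\infty))$ with $0\le\chi_k\uparrow1$ on $(0,\infty)$. The functions $x\mapsto\int_0^{g_n(x)}\chi_k(s)\dd s$ are smooth, non-negative and constant outside a compact set, and they increase to $g_n$. Their gradients are bounded by $1$, because $|\nabla|x|^{p/2}|\le1$ for $|x|\ge1$ and $p\le2$. So $v_n$ is an increasing limit of functions in $C_b^1(\PP_p)$ which satisfy \eqref{eq:key}. In particular $v_n$ is lower semicontinuous, and (F1) together with $v_n^2\le v_n$ gives
\[
v_n\in\D(\EE),\qquad \EE_1(v_n,v_n)\le(4c+1)\,m(v_n).
\]
Since $g_n^2\le|\cdot|^p$ and $g_n\downarrow0$, we have $v_n\downarrow0$ pointwise on $\PP_p$. Hence $\EE_1(v_n,v_n)\to0$.

(3) \emph{A compact nest.} Choose $n_1<n_2<\cdots$ with $\EE_1(v_{n_j},v_{n_j})\le4^{-j}$, and set
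\[
V:=\sum_{j\ge1}v_{n_j},\qquad K_k:=\{V\le k\},\quad k\in\N.
\]
The function $V:\PP_p\to[0,\infty]$ is lower semicontinuous, so $K_k$ is closed. The series converges in $\EE_1$, so $V\in\D(\EE)$. By monotonicity, $jv_{n_j}\le V\le k$ on $K_k$. Thus $\sup_{\mu\in K_k}\mu(g_{n_j}^2)\to0$ as $j\to\infty$. Since $|x|^p\le4g_n(x)^2$ whenever $|x|^{p/2}\ge2n$, the set $K_k$ satisfies \eqref{eq:compact} and is compact.

Let $u\in C_b^1(\PP_p)$ with $0<u\le1$. The function $u_k:=(u-V/k)^+$ vanishes outside $K_k$, and $|u_k-u|\le V/k$. By \eqref{eq:J} with $J=[0,\infty)$, it lies in $\D(\EE)$ and
\[
Du_k=\one_{\{V\le ku\}}\big(Du-k^{-1}DV\big)\longrightarrow Du\quad\text{in }\HH_m,
\]
because $V<\infty$ a.e. Such functions $u$ span $C_b^1(\PP_p)$, so $(K_k)_k$ is a nest. Finally, $C_b^1(\PP_p)$ is $\EE_1$-dense, consists of continuous functions and contains a countable separating family. Thus $\EE$ is quasi-regular.
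\end{proof}

\section{Weighting by an energy functional}\label{sec:energy}

Let $\D$ be the space of Lipschitz maps $\phi\in C^1(\R^d,\R^d)$, with the norm $\|\phi\|_\D:=|\phi(0)|+\|\nabla\phi\|_\infty$, where $\|\nabla\phi\|_\infty$ is the Lipschitz constant. Let $\D_1$ be the set of bijections $\phi\in\D$ with $\phi^{-1}\in\D$. Fix $\lambda=\rho_\lambda\dd x\in\PP_p$ and a Borel probability measure $G$ on $\D$, and define
\[
\Psi:\D\ni\phi\mapsto\lambda\circ\phi^{-1}\in\PP_p,\qquad\Lambda:=G\circ\Psi^{-1}.
\]
The map $\Psi$ is continuous, since $|\phi(x)-\psi(x)|\le\|\phi-\psi\|_\D(1+|x|)$.

An element $e\in\D\setminus\{0\}$ is called \emph{$G$-admissible} if $G$ has a disintegration
\begin{equation}\label{eq:dis}
\int_\D f\,\dd G=\int\!\!\int_\R f(\eta+se)\,r_\eta(s)\,\dd s\,\nu(\dd\eta),\qquad f\ge0\text{ Borel},
\end{equation}
of the following kind. The measure $\nu$ is a probability on a closed hyperplane complementary to $e$, and $r_\eta(s)\dd s$ is a probability kernel. For $\nu$-a.e.\ $\eta$, Hamza's condition holds: there is an open set $U_\eta\subset\R$ such that $r_\eta=0$ a.e.\ outside $U_\eta$ and $1/r_\eta\in L^1_\loc(U_\eta)$.

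We work under the hypotheses of \cite[Thm.~3.5]{RRWW}, leaving out the topological requirements on $\D$, which are not needed.
\begin{enumerate}
\item[$(C_1)$] There are $G$-admissible elements $e_k$, $k\in\N$, which form an orthonormal basis of $L^2(\R^d\to\R^d,\lambda)$.
\item[$(C_2)$] The function $F:\R^d\times[0,\infty)\to\R$ is measurable, and
\[
\bar F_\alpha(x):=\sup\big\{|F(y,t\rho_\lambda(x))|:\ |y|\le\alpha(1+|x|),\ \alpha^{-1}\le t\le\alpha\big\}
\]
is Lebesgue integrable for every $\alpha>1$.
\item[$(C_3)$] In addition to $(C_1)$ and $(C_2)$, we have $G(\D_1)=1$ and $Z_F<\infty$.
\end{enumerate}
Here $W_F$ and $Z_F$ are given by \eqref{eq:W} and \eqref{eq:Gibbs}. The function $W_F$ is Borel, because $\limsup_n\mu(B_{1/n}(x))/|B_{1/n}(x)|$ is jointly Borel in $(x,\mu)$ and is a density of the absolutely continuous part of $\mu$.

\begin{lem}\label{lem:bound}
The set $\D_1$ is open in $\D$. Under $(C_2)$, the function $W_F\circ\Psi$ is locally bounded on $\D_1$.
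\end{lem}

\begin{proof}
Given $\phi\in\D_1$, choose $a\ge1$ with $\|\phi\|_\D\le a$ and $\|\nabla(\phi^{-1})\|_\infty\le a$. If $\|\psi-\phi\|_\D<1/(2a)$, then
\[
\|\psi\|_\D\le2a,\qquad|\psi(x)-\psi(y)|\ge\frac{|x-y|}{2a}.
\]
So $\psi$ is injective with closed range, and the singular values of $\nabla\psi$ lie in $[1/(2a),2a]$. By the inverse function theorem, the range is also open and the inverse is $C^1$. Hence $\psi\in\D_1$.

Put $\alpha:=(2a)^d$ and $j:=|\det\nabla\psi|$. Then $\alpha^{-1}\le j\le\alpha$ and $|\psi(x)|\le\alpha(1+|x|)$. The measure $\Psi(\psi)$ has density $(\rho_\lambda/j)\circ\psi^{-1}$, and the substitution $y=\psi(x)$ gives
\[
\int\big|F(y,\rho_{\Psi(\psi)}(y))\big|\dd y=\int\Big|F\Big(\psi(x),\frac{\rho_\lambda(x)}{j(x)}\Big)\Big|\,j(x)\,\dd x\le\alpha\int\bar F_\alpha\,\dd x.\qedhere
\]
\end{proof}

In particular, $(C_3)$ implies $Z_F>0$, so $\Lambda_F$ is a probability measure.

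\begin{thm}[{\cite[Thm.~3.5]{RRWW}}]\label{thm:main}
Assume $(C_3)$. The form $(\EE^F,C_b^1(\PP_p))$ of \eqref{eq:EF} is closable in $L^2(\PP_p,\Lambda_F)$. Its closure is a quasi-regular, strongly local Dirichlet form, and is associated with a non-terminating diffusion on $\PP_p$.
\end{thm}

\begin{proof}
By Proposition~\ref{prp:general} and (F2), only \eqref{eq:closable} for $m=\Lambda_F$ remains to be shown. Put $w:=Z_F^{-1}\mathrm e^{-W_F\circ\Psi}$ on $\D_1$ and $w:=0$ elsewhere. Then $\Lambda_F=(wG)\circ\Psi^{-1}$, and $1/w$ is locally bounded on $\D_1$ by Lemma~\ref{lem:bound}.

(1) \emph{Components of the gradient.} For $Y\in\HH_{\Lambda_F}$ choose a Borel version with $Y(\cdot,\mu)\in L^2(\mu)$ for every $\mu$. For a basis vector $e$ from $(C_1)$, set
\[
Y^e(\phi):=\int_{\R^d}\big\la Y(\phi(x),\Psi(\phi)),e(x)\big\ra\,\lambda(\dd x),\qquad\phi\in\D.
\]
Parseval's identity yields
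\begin{equation}\label{eq:Parseval}
\sum_k\int_\D(Y^{e_k})^2\,w\,\dd G=\int_{\PP_p}\mu\big(|Y(\cdot,\mu)|^2\big)\,\Lambda_F(\dd\mu).
\end{equation}
The right-hand side lies between $c^{-1}\|Y\|^2_{\HH_{\Lambda_F}}$ and $c\|Y\|^2_{\HH_{\Lambda_F}}$.

If $\phi\in\D_1$, then $\Psi(\phi+se)=\Psi(\phi)\circ(\id+s\,e\circ\phi^{-1})^{-1}$. So \eqref{eq:D}, applied with $\varphi=e\circ\phi^{-1}$, says that
\begin{equation}\label{eq:line}
\frac{\dd}{\dd s}\Big|_{s=0}u(\Psi(\phi+se))=(Du)^e(\phi),\qquad u\in C_b^1(\PP_p),\ \phi\in\D_1.
\end{equation}
Note also that $|(Du)^e|\le\sup|Du|$.

(2) \emph{Closability on lines.} Let $u_n$ and $Y$ be as in the premise of \eqref{eq:closable}, and fix a basis vector $e$. By \eqref{eq:Parseval}, after passing to a subsequence,
\[
\int_\D\sum_n\Big[(u_n\circ\Psi)^2+\big((Du_n)^e-Y^e\big)^2\Big]w\,\dd G<\infty.
\]
Disintegrate this integral by \eqref{eq:dis}. For $\nu$-a.e.\ $\eta$ the inner integral is finite and Hamza's condition holds. Fix such an $\eta$ and write
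\[
f_n(s):=u_n(\Psi(\eta+se)),\quad y(s):=Y^e(\eta+se),\quad q(s):=w(\eta+se)\,r_\eta(s).
\]
The set $I:=\{s\in U_\eta:\eta+se\in\D_1\}$ is open, $q=0$ a.e.\ outside $I$, and $1/q\in L^1_\loc(I)$. By \eqref{eq:line}, $f_n$ is differentiable at every point of $I$, with bounded derivative $f_n'(s)=(Du_n)^e(\eta+se)$. In particular $f_n$ is locally Lipschitz on $I$.

Finiteness of the inner integral gives $f_n\to0$ and $f_n'\to y$ in $L^2(I,q\,\dd s)$. Since $1/q\in L^1_\loc(I)$, the Cauchy--Schwarz inequality shows that both convergences hold in $L^1_\loc(I)$. Therefore
\[
\int_Iy\zeta\,\dd s=\lim_n\int_If_n'\zeta\,\dd s=-\lim_n\int_If_n\zeta'\,\dd s=0,\qquad\zeta\in C_c^\infty(I).
\]
Thus $y=0$ a.e.\ on $I$, and $\int_\R y^2q\,\dd s=0$. Integrating over $\eta$, we obtain $\int(Y^e)^2w\,\dd G=0$. This holds for every basis vector $e$, so $Y=0$ by \eqref{eq:Parseval}.
\end{proof}

\section{Measurable energies and the case $p=1$}\label{sec:hyp}

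The first example shows that $(C_3)$ does not imply continuity of $W_F\circ\Psi$. The continuity argument in \cite{RRWW} tacitly uses that $F$ is continuous, whereas the proof above needs only the stated hypotheses.

\begin{exa}\label{exa}
Let $\lambda$ be the uniform distribution on $[0,1]^d$. By Gram--Schmidt, choose an orthonormal basis $(e_k)_k\subset C_b^1(\R^d,\R^d)$ of $L^2(\R^d\to\R^d,\lambda)$ whose first $d$ elements are the constant coordinate vectors. Take $\sigma_k>0$ with $\sum_k\sigma_k\|e_k\|_\D<1/2$, and independent random variables $\xi_k$, uniform on $(-1,1)$. Let $G$ be the law of
\[
\phi=\id+\sum_k\sigma_k\xi_ke_k.
\]
The conditional laws along $e_k$ are uniform on intervals, so $(C_1)$ holds. The proof of Lemma~\ref{lem:bound}, applied at $\id$ with $a=1$, shows that $(C_3)$ holds for every $F$ satisfying $(C_2)$.

This includes $F(x,s):=s\one_{\mathbb Q}(s)$, for which $\bar F_\alpha\le\alpha\rho_\lambda$. Here $W_F(\Psi(t\,\id))=\one_{\mathbb Q}(t^{-d})$, which is discontinuous at every $t>0$.
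\end{exa}

It remains to justify Definition~\ref{def:C1} for $p=1$. The arguments of \cite{RRWW,RWW24} use that the functions in (P2) are test functions. This is incompatible with \eqref{eq:Frechet} in $L^1$.

\begin{prp}\label{prp:p1}
If $u\in C_b^1(\PP_1)$ satisfies \eqref{eq:Frechet} with $p=1$, then $u(\mu)$ depends only on the mean of $\mu$. For $G$ as in Example~\ref{exa} and $F=0$, such functions are not dense in $L^2(\PP_1,\Lambda_F)$. Hence Theorem~\ref{thm:main} fails with them as test functions.
\end{prp}

\begin{proof}
Let $x_1,x_2,x_3$ be distinct and put $x_4:=x_1$. Suppose first that $\mu$ has the same constant positive density near these three points. For small $r$, the field $\varphi_r:=\sum_{i=1}^3(x_{i+1}-x_i)\one_{B_r(x_i)}$ satisfies $\mu\circ(\id+\varphi_r)^{-1}=\mu$, and $\|\varphi_r\|_{L^1(\mu)}$ is a constant multiple of $r^d$. Dividing \eqref{eq:Frechet} by $r^d$ and letting $r\to0$ gives
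\[
\sum_{i=1}^3\la Du(x_i,\mu),x_{i+1}-x_i\ra=0.
\]
Such measures $\mu$ are dense in $\PP_1$ and $Du$ is continuous, so this identity holds for all $\mu$ and all triples. Subtracting the identity for $(x,z,z)$ from that for $(x,y,z)$ yields $\la Du(x,\mu)-Du(y,\mu),y-z\ra=0$ for every $z$. Hence $Du(\cdot,\mu)$ is constant.

Now let $b$ be the mean of $\mu$, and let $\mu_t$ be the image of $\mu$ under $x\mapsto b+t(x-b)$. Applying \eqref{eq:D} at $\mu_t$ with $\varphi(x)=(x-b)/t$, which has $\mu_t$-mean zero, we find $\frac{\dd}{\dd t}u(\mu_t)=0$ for $t>0$. By continuity, $u(\mu)=u(\delta_b)$.

In Example~\ref{exa}, the mean of $\Psi(\phi)$ is a function of $\xi_1,\dots,\xi_d$. Its variance equals
\[
\sum_{k>d}\big(\la\id,e_k\ra_{L^2(\lambda)}+\sigma_k\xi_k\big)^2,
\]
which is bounded, not a.s.\ constant, and independent of the mean. After centering, it is a non-zero element of $L^2(\PP_1,\Lambda)$ orthogonal to all bounded functions of the mean.
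\end{proof}

\begin{thebibliography}{99}

\bibitem{AR90} S.~Albeverio, M.~R\"ockner, \emph{Classical Dirichlet forms on topological vector spaces: closability and a Cameron--Martin formula}, J. Funct. Anal. 88 (1990), 395--436.

\bibitem{AGS05} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

\bibitem{BRW21} J.~Bao, P.~Ren, F.-Y.~Wang, \emph{Bismut formula for Lions derivative of distribution-path dependent SDEs}, J. Differential Equations 282 (2021), 285--329.

\bibitem{BH91} N.~Bouleau, F.~Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem{D22} L.~Dello Schiavo, \emph{The Dirichlet--Ferguson diffusion on the space of probability measures over a closed Riemannian manifold}, Ann. Probab. 50 (2022), 591--648.

\bibitem{GW26} M.~Grothaus, S.~Wittmann, \emph{The Ornstein--Uhlenbeck process on $\PP_2$ with a volatility operator}, arXiv:2606.14917.

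\bibitem{JKO98} R.~Jordan, D.~Kinderlehrer, F.~Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

\bibitem{MR92} Z.-M.~Ma, M.~R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{Otto} F.~Otto, \emph{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations 26 (2001), 101--174.

\bibitem{RRWW} P.~Ren, M.~R\"ockner, F.-Y.~Wang, S.~Wittmann, \emph{Stochastic intrinsic gradient flows on the Wasserstein space}, arXiv:2506.12755.

\bibitem{RW22} P.~Ren, F.-Y.~Wang, \emph{Ornstein--Uhlenbeck type processes on Wasserstein spaces}, arXiv:2206.05479.

\bibitem{RWW24} P.~Ren, F.-Y.~Wang, S.~Wittmann, \emph{Diffusion processes on $p$-Wasserstein space over Banach space}, arXiv:2402.15130.

\bibitem{vRS09} M.-K.~von Renesse, K.-T.~Sturm, \emph{Entropic measure and Wasserstein diffusion}, Ann. Probab. 37 (2009), 1114--1191.

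\bibitem{RS92} M.~R\"ockner, B.~Schmuland, \emph{Tightness of general $C_{1,p}$ capacities on Banach space}, J. Funct. Anal. 108 (1992), 1--12.

\bibitem{RS95} M.~R\"ockner, B.~Schmuland, \emph{Quasi-regular Dirichlet forms: examples and counterexamples}, Canad. J. Math. 47 (1995), 165--200.

\end{thebibliography}

\end{document}
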